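\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}

\newcommand{\co}{{\mathscr O}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\Z}{{\mathscr Z}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\eC}{{\mathscr C}}
\newcommand{\eE}{{\mathscr E}}
\newcommand{\eF}{{\mathscr F}}
\newcommand{\eG}{{\mathscr G}}
\newcommand{\eL}{{\mathscr L}}
\newcommand{\eR}{{\mathscr R}}
\newcommand{\eV}{{\mathcal V}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
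\newcommand{\fM}{{\mathfrak M}}
\newcommand{\sHom}{{\mathscr H}\!om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{Sharp's conjecture fails for formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp conjectured, and Kawasaki proved, that a noetherian ring with a
dualizing complex is a quotient of a Gorenstein ring. We show that the
corresponding statement for noetherian formal schemes is false. Over any
complete discrete valuation ring there is an integral formal scheme of finite
type which has a dualizing complex and is not a closed formal subscheme of any
Cohen-Macaulay formal scheme. There are rigid analytic examples as well, and
there is a compact K\"ahler space which embeds in no complex space satisfying
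$S_2$. The obstruction is a non-solvable algebraic group attached to a
conormal bundle.
\end{abstract}

\maketitle

\section{Introduction}

The simplest way to obtain a dualizing complex is to embed in something
Gorenstein. Sharp \cite{sh} conjectured that for rings there is no other way,
and Kawasaki proved it: a noetherian ring has a dualizing complex if and only
if it is a homomorphic image of a Gorenstein ring of finite dimension
\cite[Cor.\,1.4]{kw1}. Duality on formal schemes, as developed in \cite{ajl},
\cite{y} and \cite{lns} and applied by Nayak and Sastry in \cite{ns}, makes
much use of formal schemes carrying a c-dualizing complex, i.e., a dualizing
complex with coherent cohomology. This paper asks whether these are just the
closed formal subschemes of Gorenstein formal schemes. They are not. In brief:

1) We construct a formal scheme with a c-dualizing complex which admits no
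closed immersion into a Cohen-Macaulay formal scheme.

2) We construct rigid analytic spaces and compact K\"ahler spaces with the
same defect.

3) We deduce all of these from one obstruction, which restricts the ways in
which two regular subspaces of a Cohen-Macaulay space can meet.

We now say more about each item, and about the work it rests on.

\subsection{Formal schemes}
Let $V$ be any complete discrete valuation ring, for instance $\mathbb Z_p$ or
$k[[t]]$. The formal scheme $\X$ of Theorem~\ref{thm:main} is flat, separated
and of finite type over $V$. It is the union of two smooth formal schemes, and
it is cut out locally, in a smooth formal scheme, by the equations
\[
zu=zv=0,
\]
where $z,u,v$ are coordinates. We prove that no noetherian formal scheme $\Y$
containing $\X$ as a closed formal subscheme is Cohen-Macaulay. Nothing else
is assumed about $\Y$: it need not be separated, or excellent, or defined over
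$V$. A gluing gives an integral example (Corollary~\ref{cor:integral}).

The earlier results we know of point in the opposite direction. Besides
Sharp's conjecture, Kawasaki characterized the homomorphic images of
Cohen-Macaulay rings, in the course of proving that Cousin cohomology is
finitely generated \cite{kw2}. \v Cesnavi\v cius \cite{ce} extended Kawasaki's
methods to obtain Macaulayfications of all quasi-excellent noetherian schemes.
Nayak and Sastry showed that a formal scheme of finite dimension with a
nowhere exact c-Gorenstein complex has c-dualizing complexes \'etale locally
\cite[\S\,6]{ns}. Schemes which embed in no \emph{regular} scheme have been
known since Horrocks \cite{ho}. To exclude Cohen-Macaulay ambient spaces is a
different problem, since these may be reducible and non-reduced.

\subsection{Analytic spaces}
The generic fibre of $\X$ embeds in no Cohen-Macaulay rigid analytic space
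(Theorem~\ref{thm:rigid}). Since $\X$ is not proper, one might blame its
boundary. Theorem~\ref{thm:kahler} shows that compactness is no cure. It gives
a compact K\"ahler space, the union of two manifolds, which is not a closed
subspace of any complex space satisfying $S_2$. In particular it lies in no
normal complex space. The ingredients here are Voisin's use of the Bando-Siu
theorem on complex tori \cite[Appendix]{vo} and the bundles of Elencwajg and
Forster \cite{ef}.

\subsection{The obstruction}
On a connected regular formal scheme or analytic space $Z$, a vector bundle
need not have any meromorphic sections. Coherent sheaves modulo torsion
therefore form a non-trivial Tannakian category, and each sheaf has an
algebraic group attached to it. Suppose that $Z$ is a divisor in a regular
space $X_1$ on which every sheaf is filtered by sheaves of rank one, and that
$X_1\subset Y$. Consider the normal cone of $X_1$ in $Y$, and its fibre over a
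generic point of $Z$. The perfect part of the group acts on this fibre, and
acts trivially on the part coming from components which dominate $X_1$. A
connected perfect group which fixes a divisor pointwise fixes the whole
variety. If $Y$ is Cohen-Macaulay, the normal cone is connected in codimension
one, so triviality spreads to every component. In our examples a second
subspace $X_2$ forces $\mathrm{SL}_2$ to act non-trivially, and this is the
contradiction (Theorem~\ref{thm:obstruction}).

The method has limits. It needs two branches, so it yields no normal example.
We have not constructed an example proper over $V$. Nor do our results decide
whether formal schemes have Macaulayfications; the normalizations of our
examples are smooth.

\section{Preliminaries}

\subsection{Spaces and sheaves}
By a \emph{space} we mean a noetherian formal scheme, a rigid analytic space,
or a complex analytic space. Points of a rigid space are its classical points.
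In all three cases the local rings are noetherian, and kernels, cokernels,
$\otimes$ and $\sHom$ preserve coherence and commute with passage to stalks. A
space is called regular, or Cohen-Macaulay, if all its local rings are.

On a connected regular space, all stalks of a coherent sheaf $\eF$ have the
same rank, the \emph{rank} of $\eF$. The torsion subsheaf of $\eF$ is
coherent, being the kernel of $\eF\to\eF^{\vee\vee}$.

\begin{defi}\label{def:filtrable}
Let $Z$ be a connected regular space.
\begin{enumerate}
\item[(a)] $Z$ is \emph{filtrable} if every coherent sheaf of positive rank on
$Z$ has a coherent subsheaf of rank one.
\item[(b)] A locally free sheaf $\eV$ of rank two on $Z$ is \emph{strongly
irreducible} if none of the sheaves $\Sym^r\eV$, $r\ge1$, has a coherent
subsheaf of rank one.
\end{enumerate}
\end{defi}

The words are borrowed from the theory of bundles on non-algebraic complex
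manifolds (cf.~\cite{ef}, \cite{at}). It is enough to test (a) on reflexive
sheaves, since the inverse image in $\eF$ of a subsheaf of $\eF^{\vee\vee}$
has the same rank as that subsheaf. By saturation and induction, a
torsion-free coherent sheaf on a filtrable space has a finite filtration by
coherent subsheaves whose quotients are torsion-free of rank one.

\subsection{Connectedness in codimension one}
We call a noetherian local ring of dimension $n$ \emph{connected in
codimension one} if all irreducible components of its spectrum have dimension
$n$, and any two are joined by a chain of components in which consecutive
members meet in dimension $\ge n-1$. If the completion of a local ring has
this property, so does the ring. We use two classical theorems.
\begin{enumerate}
\item[(H)] A complete noetherian local ring satisfying $S_2$ is connected in
codimension one \cite[2.4 and 2.4.1]{h}.
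\item[(G)] If $B$ is a complete noetherian local ring of dimension $\ge2$
which is connected in codimension one, and $\tau$ is a non-unit lying in no
minimal prime, then $B/\tau B$ is connected in codimension one
\cite[XIII, 2.1]{sga2}.
\end{enumerate}

Statements of the following kind are known (cf.~\cite{br}). We include a proof
of the one we need.

\begin{lem}\label{lem:gr}
Let $(A,\fm)$ be a complete noetherian local ring of dimension $n\ge1$ which is
connected in codimension one, and let $\fa\subset\fm$ be an ideal. Then the
localization of $\gr_\fa A$ at its homogeneous maximal ideal has dimension $n$
and is connected in codimension one.
\end{lem}

\begin{proof}
Let $R(A)=A[\tau,\fa\tau^{-1}]\subset A[\tau,\tau^{-1}]$ be the extended Rees
algebra, and $\fM=(\tau,\fm,\fa\tau^{-1})$. Then $R(A)/\tau R(A)=\gr_\fa A$.
For a prime $\fq$ of $A$, the ideal $\fq^*=\fq A[\tau,\tau^{-1}]\cap R(A)$ is
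prime, with quotient $R(A/\fq)$, and
$\dim R(A/\fq)_\fM=\dim A/\fq+1$. The map $\fq\mapsto\fq^*$ preserves
inclusions and is a bijection on minimal primes. Hence $R(A)_\fM$ has
dimension $n+1$ and is connected in codimension one.

We claim that the completion of $R(A/\fq)_\fM$ is a domain. The normalization
$R'$ of the excellent domain $R(A/\fq)$ is finite over it and
$\mathbb Z$-graded. Its part of degree zero is a domain finite over the
complete ring $A/\fq$, and so is local. Therefore $R'$ has only one maximal
proper homogeneous ideal. The primes of $R'$ over $\fM$ are maximal, and they
are homogeneous because they are minimal over $\fM R'$. So there is only one.
Thus $R(A/\fq)_\fM$ is excellent and unibranch, which proves the claim.

It follows that the completion $B$ of $R(A)_\fM$ is connected in codimension
one. By (G) so is $B/\tau B$, which is the completion of the ring in the
statement.
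\end{proof}

\subsection{The group of a coherent sheaf}\label{ss:group}
Let $Z$ be a connected regular space, $p\in Z$ a point, $F$ the fraction field
of $\co_{Z,p}$, and $\Omega$ an algebraic closure of $F$. For $\eF$ coherent
put
\[
\omega(\eF)=\eF_p\otimes_{\co_{Z,p}}F,\qquad
\omega_\Omega(\eF)=\omega(\eF)\otimes_F\Omega .
\]
Let $\T$ be the quotient of the category of coherent sheaves on $Z$ by the
sheaves of rank zero. Subobjects of $\eF$ in $\T$ are represented by coherent
subsheaves of $\eF$. The functor $\omega$ is exact and faithful on $\T$, and it
commutes with $\otimes$ and $\sHom$. So these two operations descend to $\T$,
and $\eF^\vee\otimes\eG\to\sHom(\eF,\eG)$ is an isomorphism there. The object
$\co_Z$ is simple, so its endomorphisms in $\T$ form a subfield $K\subset F$.
Thus $\T$ is a Tannakian category over $K$, with a fibre functor $\omega$ over
$F$.

Fix a coherent sheaf $\eE$. Let $\langle\eE\rangle\subset\T$ be the full
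subcategory generated by $\eE$ under sums, tensor products, duals and
subquotients. Let $G(\eE)$ be the group of tensor automorphisms of
$\omega_\Omega$ on $\langle\eE\rangle$. It is a closed subgroup of
$\mathrm{GL}(\omega_\Omega\eE)$, and it acts algebraically and functorially on
$\omega_\Omega(\eF)$ for $\eF\in\langle\eE\rangle$. The derived series of its
identity component consists of closed connected subgroups, and so is
eventually constant. Its last term
\[
S(\eE)\subset G(\eE)
\]
is a connected linear algebraic group which is \emph{perfect}, i.e., equal to
its commutator subgroup.

We need three facts from Tannakian theory. First, $\langle\eE\rangle$ has a
fibre functor $\omega'$ over a finite extension $K'$ of $K$ \cite[6.20]{d}.
Second, $\omega'$ identifies the category of $K'$-modules in
$\langle\eE\rangle$ with the category of finite dimensional representations of
the $K'$-group scheme $G'=\underline{\mathrm{Aut}}^\otimes(\omega')$
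\cite[3.11]{dm}. Third, for a $K$-embedding $K'\subset\Omega$, the functors
$\omega$ and $\omega'$ become isomorphic over $\Omega$, since the isomorphisms
between them form a torsor under a group scheme of finite type
\cite[1.12, 1.13]{d}. In particular $G(\eE)\cong G'(\Omega)$.

\begin{prop}\label{prop:group}
Let $S=S(\eE)$.
\begin{enumerate}
\item[(a)] If $\eF\in\langle\eE\rangle$ has a finite filtration in $\T$ with
quotients of rank one, then $S$ acts trivially on $\omega_\Omega(\eF)$.
\item[(b)] If $\eV\in\langle\eE\rangle$ is strongly irreducible, then $S$ acts
non-trivially on $\omega_\Omega(\eV)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) the image of $S$ is both solvable and perfect.

For (b) it suffices to show that $G(\eE)\to\mathrm{PGL}(\omega_\Omega\eV)$ is
onto, because the target is connected and perfect. Suppose it is not. Let
$\overline K$ be the algebraic closure of $K$ in $\Omega$. The image of
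$G'(\overline K)$ is then a proper closed subgroup of
$\mathrm{PGL}_2(\overline K)$. Such a subgroup has a finite orbit on $\PP^1$,
for its identity component is either trivial or solvable with one or two fixed
points. Take a closed point $o$ of $\PP(\omega'\eV)$ under this orbit. The
scheme-theoretic image of $G'\times o$ is a non-empty finite $G'$-stable
subscheme, of degree $r$ say. Its equation spans a $G'$-stable line in
$\Sym^r\omega'(\eV)$. This line corresponds to a $K'$-submodule
$\eL\subset K'\otimes_K\Sym^r\eV$ in $\T$.

We descend from $K'$ to $K$. Let $\bigoplus_n\eC_n$ be the quotient of the
algebra $K'\otimes_K\Sym\eV$ by the ideal generated by $\eL$. For $n\ge r$,
the object $\eC_n$ has rank $r$ as a $K'$-module, and so rank $r[K':K]$ in
$\T$. Let $H$ be the kernel of
$\Sym\omega(\eV)\to\bigoplus_n\omega(\eC_n)$. It is a homogeneous ideal in a
polynomial ring in two variables over $F$. It is non-zero, because the ranks
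of the $\eC_n$ are bounded. It contains no $\Sym^n\omega(\eV)$, because
$\Sym^n\eV$ generates the non-zero $K'$-module $\eC_n$. Hence the greatest
common divisor $f$ of $H$ has degree $d\ge1$, and
$H_n=f\cdot\Sym^{n-d}\omega(\eV)$ for large $n$. For such $n$ the kernel of
the multiplication map
\[
\Sym^d\eV\longrightarrow\sHom(\Sym^{n-d}\eV,\,\eC_n)
\]
is carried by $\omega$ to the line $Ff$. So $\Sym^d\eV$ has a coherent
subsheaf of rank one, contrary to hypothesis.
\end{proof}

\section{An obstruction to Cohen-Macaulay embeddings}

\subsection{Fixed divisors}

\begin{lem}\label{lem:divisor}
Let $S$ be a connected perfect linear algebraic group over an algebraically
closed field, acting on an integral variety $C$. If $S$ fixes every point of a
closed subvariety $D\subset C$ of codimension one, then $S$ acts trivially
on $C$.
\end{lem}

\begin{proof}
The action lifts to the normalization of $C$. The fibres over points of $D$
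are finite and stable, so they are fixed pointwise, $S$ being connected. We
may therefore assume that $C$ is normal. Then $S$ acts on the discrete
valuation ring $(O,\fn)$ of $D$, and trivially on its residue field $\kappa$.
It acts on $\fn/\fn^2$ through a homomorphism $S\to\kappa^\times$, which must
be trivial. So $S$ acts trivially on every $\fn^i/\fn^{i+1}$, and its image in
the automorphism group of $O/\fn^i$ is nilpotent, hence trivial. Since
$\bigcap_i\fn^i=0$, the group $S$ acts trivially on $O$, and so on $C$.
\end{proof}

\subsection{Two subspaces meeting in a regular subspace}

\begin{thm}\label{thm:obstruction}
Let $Y$ be a space, and let $X_1$ and $X_2$ be connected regular closed
subspaces. Suppose that their scheme-theoretic intersection $Z$ is connected
and regular, of codimension one in $X_1$ and of codimension two in $X_2$.
Suppose further that
\begin{enumerate}
\item[(i)] $X_1$ is filtrable; and
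\item[(ii)] the conormal bundle $\eV$ of $Z$ in $X_2$ is strongly irreducible.
\end{enumerate}
Then for $p\in Z$ the ring $\co_{Y,p}$ is not Cohen-Macaulay. If it is
excellent, it does not satisfy $S_2$.
\end{thm}

\begin{proof}
Let $\I\subset\J\subset\co_Y$ be the ideals of $X_1$ and $Z$. Let $(A,\fm)$ be
the localization of $\co_{Y,p}$ at the prime $\J_p$, and put $\fp=\I_pA$ and
$n=\dim A$. Then $A/\fp$ is a discrete valuation ring whose residue field is
the field $F$ of Subsection~\ref{ss:group}. If either assertion fails, then
$\widehat A$ satisfies $S_2$. Assume this. By (H), Lemma~\ref{lem:gr} applies
to $\widehat A$.

Put
\[
N=\Spec\bigl(\gr_{\fp\widehat A}\widehat A\,\bigr),\qquad
C=\Spec\Bigl(\,\bigoplus_{i\ge0}\fp^i/\fm\fp^i\Bigr).
\]
Thus $N$ is a cone over the discrete valuation ring
$\widehat A/\fp\widehat A$, and $C$ is its closed fibre. Call an irreducible
component of $N$ \emph{vertical} if it lies in $C$, and \emph{horizontal}
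otherwise. There is a horizontal component, since the zero section does not
lie in $C$. All components of $N$ are cones and contain the vertex of $C$. By
Lemma~\ref{lem:gr}, the vertical ones are $F$-varieties of dimension $n$, and
any two components are joined by a chain in which consecutive members meet in
dimension $\ge n-1$.

Let $\eE=\I/\J\I$, a coherent sheaf on $Z$, and let $S=S(\eE)$. We have
\[
\fp^i/\fm\fp^i=\omega(\I^i/\J\I^i),
\]
and $\bigoplus_i\I^i/\J\I^i$ is a quotient of the algebra $\Sym\eE$. So $S$
acts on $C_\Omega$. Call a closed subset of $C$ \emph{inert} if $S$ fixes each
of its $\Omega$-points. We show in two steps that $C$ is inert.

\emph{Horizontal components.} Let $\eG_i$ be the quotient of the coherent
$\co_{X_1}$-module $\I^i/\I^{i+1}$ by its torsion. The torsion vanishes on
every horizontal component. So the horizontal components meet $C$ inside
\[
C^\flat=\Spec\Bigl(\,\bigoplus_{i\ge0}\omega(\eG_i\otimes\co_Z)\Bigr).
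\]
By (i), $\eG_i$ has a filtration whose quotients are torsion-free of rank one.
These quotients become free over the discrete valuation ring $A/\fp$. Hence
the induced filtration on $\eG_i\otimes\co_Z$ has quotients of rank one. Since
$\eG_i\otimes\co_Z$ is a quotient of $\I^i/\J\I^i$, it lies in
$\langle\eE\rangle$. By Proposition~\ref{prop:group}(a), $C^\flat$ is inert.

\emph{Vertical components.} Let $N'$ be a vertical component which meets
another component $N''$ in dimension $n-1$, and suppose that $N''\cap C$ is
inert. Each irreducible component of $N'_\Omega$ is an irreducible component
of $C_\Omega$, and so is stable under the connected group $S$. It maps onto
$N'$ by an integral morphism, so the inverse image of $N'\cap N''$ in it has
codimension one. This inverse image is fixed pointwise. By
Lemma~\ref{lem:divisor}, $N'$ is inert. Moving along a chain which starts at a
horizontal component, we conclude that every component of $N$ meets $C$ in an
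inert set. So $C$ is inert.

On the other hand, $\I\co_{X_2}=\J\co_{X_2}$ is the ideal of $Z$ in $X_2$.
This gives a surjection of graded $\co_Z$-algebras
\[
\bigoplus_{i\ge0}\I^i/\J\I^i\longrightarrow
\bigoplus_{i\ge0}\J^i\co_{X_2}/\J^{i+1}\co_{X_2}=\Sym\eV .
\]
Thus $\eV\in\langle\eE\rangle$, and the dual of $\omega_\Omega(\eV)$ embeds
$S$-equivariantly in $C(\Omega)$. By (ii) and Proposition~\ref{prop:group}(b),
$C$ is not inert. This contradiction proves the theorem.
\end{proof}

\section{Formal schemes over a discrete valuation ring}

In this section $V$ is a complete discrete valuation ring, with uniformizer
$t$ and residue field $k$. Angle brackets denote $t$-adically completed
polynomial rings. Set
\[
\X_1=\Spf V\langle x,y,z\rangle\setminus\{(t,x,y,z)\},\qquad
\Z=\{z=0\}\subset\X_1 .
\]
These are connected and smooth over $V$. Their closed fibres are
$\mathbb A^3_k\setminus\{0\}$ and $\mathbb A^2_k\setminus\{0\}$. We show that
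$\X_1$ is filtrable while $\Z$ carries a strongly irreducible bundle. A
similar contrast between dimensions three and two is known for Hopf manifolds
\cite{ve}.

\subsection{Sheaves on $\X_1$}
The next result is a weak form of the algebraization theorems of Grothendieck
and Raynaud \cite{sga2}, \cite{r}. The argument is a standard one
(cf.~\cite{st}).

\begin{prop}\label{prop:filtrable}
Every non-zero reflexive coherent sheaf $\eF$ on $\X_1$ has a non-zero global
section. In particular $\X_1$ is filtrable.
\end{prop}

\begin{proof}
Put $\eF_n=\eF/t^n\eF$. We first show that for large $m$ the image $H$ of
$H^1(\eF_m)\to H^1(\eF_1)$ has finite length.

Let $P=V[x,y,z]$ and $\fn=(t,x,y,z)$. Extend $\eF_m$ to a finitely generated
$P/t^mP$-module $M$. Our map is $H^2_\fn(M)\to H^2_\fn(M/tM)$. By local
duality over the four-dimensional regular ring $P_\fn$, it suffices to show
that
\begin{equation}\label{eq:ext}
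\Ext^2_P(M/tM,P)\longrightarrow\Ext^2_P(M,P)
\end{equation}
vanishes at each prime $\fq$ with $t\in\fq\subsetneq\fn$. Such a $\fq$ is a
point of $\X_1$, and $O=\co_{\X_1,\fq}$ is a regular local ring of dimension
$\le3$, faithfully flat over $P_\fq$. The reflexive module $\eF_\fq$ has
projective dimension $\le1$. The module $E_\fq=\Ext^1_O(\eF_\fq,O)$ has finite
length, and it vanishes unless $\dim O=3$. Over $O$ the map \eqref{eq:ext}
becomes
\[
t^{m-1}\colon E_\fq/tE_\fq\longrightarrow E_\fq/t^mE_\fq .
\]
The $\fq$ with $E_\fq\ne0$ are generic points of the support of
${\mathscr E}\!xt^2(\eF_1,\co_{\X_1})$, so there are finitely many of them.
Any $m$ such that $t^{m-1}$ kills these $E_\fq$ will do.

Now let $\delta_n\colon H^0(\eF_n)\to H^1(\eF_1)$ be the connecting map of
\[
0\longrightarrow\eF_1\xrightarrow{\;t^n\;}\eF_{n+1}\longrightarrow
\eF_n\longrightarrow0 .
\]
It factors through the connecting map of
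$0\to\eF_m\to\eF_{n+m}\to\eF_n\to0$, so it takes values in $H$. Moreover
$\delta_{n+1}(ts)=\delta_n(s)$ for $s\in H^0(\eF_n)$. So the images of the
$\delta_n$ increase with $n$, and they are constant for $n\ge c$, say.

Given $n>c$ and $s\in H^0(\eF_n)$, choose $s'\in H^0(\eF_c)$ with
$\delta_c(s')=\delta_n(s)$. Then $s-t^{n-c}s'$ lifts to $H^0(\eF_{n+1})$, and
it agrees with $s$ modulo $t^{n-c}$. Repeating this and passing to the limit,
we find that every section of $\eF_{c+1}$ agrees modulo $t$ with a section of
$\eF$. But $\eF_{c+1}$ is a coherent sheaf on a quasi-affine scheme, so it is
generated by its sections, and one of them is non-zero modulo $t$.
\end{proof}

\subsection{A bundle on $\Z$}\label{ss:bundle}
The formal scheme $\Z$ is the union of $\Spf B_1$ and $\Spf B_2$, which meet
in $\Spf B$, where
\[
B_1=V\langle x^{\pm1},y\rangle,\qquad B_2=V\langle x,y^{\pm1}\rangle,\qquad
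B=V\langle x^{\pm1},y^{\pm1}\rangle .
\]
For $\nu\ge1$ define integers recursively by
\[
n_\nu=\nu!\,,\qquad e_\nu=m_1+\dots+m_{\nu-1},\qquad
m_\nu=\nu\,n_\nu(e_\nu+1),
\]
and put $w_\nu=t^{n_\nu}(xy)^{-m_\nu}$. Let
\[
U_+(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad
U_-(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]
Set $g_\nu=U_+(w_\nu)$ for $\nu$ even and $g_\nu=U_-(w_\nu)$ for $\nu$ odd.
The product
\[
g=g_1g_2g_3\cdots
\]
converges in $\mathrm{SL}_2(B)$, and $g\equiv1\pmod t$. Let $\eV$ be the
bundle on $\Z$ obtained by gluing $B_1^2$ to $B_2^2$ by means of $g$.

\begin{prop}\label{prop:bundle}
The bundle $\eV$ is strongly irreducible.
\end{prop}

\begin{proof}
Suppose $\Sym^r\eV$ has a coherent subsheaf of rank one. Its double dual is an
invertible subsheaf. This is trivial on both charts, since it is trivial there
modulo $t$. Let $\rho$ be the $r$-th symmetric power representation. We obtain
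non-zero vectors $a\in B_1^{r+1}$, $b\in B_2^{r+1}$ and a unit $\lambda\in B$
with
\[
\rho(g)\,a=\lambda\,b .
\]
Dividing by a power of $t$, we may assume that the reductions $\bar a$ and
$\bar b$ modulo $t$ are non-zero. The reduction of $\lambda$ is a constant
times a monomial, so after rescaling $a$ and $b$ we have
$\lambda\equiv1\pmod t$. Then $\bar a=\bar b$, and its entries lie in
$k[x^{\pm1},y]\cap k[x,y^{\pm1}]=k[x,y]$. Choose $j$ with $\bar a_j\ne0$, and
lift $\bar a_j$ to $h\in V[x,y]$.

Let $w$ be an indeterminate. The binary form $a$ is not an eigenvector of both
$\rho(U_+(w))$ and $\rho(U_-(w))$, since $U_+(w)$ and $U_-(w)$ have no common
fixed point on $\PP^1$. So for some sign $\epsilon$ and some index $i$ the
polynomial
\[
\Delta(w)=a_j\cdot\bigl(\rho(U_\epsilon(w))a\bigr)_i
-a_i\cdot\bigl(\rho(U_\epsilon(w))a\bigr)_j\ \in\ B_1[w]
\]
is non-zero. It has degree $\le r$ and no constant term. Write its lowest term
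as $t^\mu c\,w^l$, with $1\le l\le r$, $c\in B_1$ and $\bar c\ne0$.

Let $\nu\ge r$ be an integer with $g_\nu=U_\epsilon(w_\nu)$ and $n_\nu>\mu$.
Put $N=l\,n_\nu+\mu+1$, so that
\[
N\le(l+1)n_\nu\le(r+1)n_\nu\le n_{\nu+1}.
\]
Unless otherwise indicated, congruences below are modulo $t^NB$. We have
$g\equiv g_1\cdots g_\nu$ and $\Delta(w_\nu)\equiv t^{N-1}c\,(xy)^{-lm_\nu}$.
Put $b'=\rho(g_1\cdots g_{\nu-1})^{-1}b$. Its entries lie in
$x^{-re_\nu}B_2$, and it agrees with $b$ modulo $t$. From
$\rho(g_\nu)a\equiv\lambda b'$ we get
$\Delta(w_\nu)\equiv\lambda(a_jb'_i-a_ib'_j)$. As $\lambda-1$ is divisible by
$t$, this gives
\begin{equation}\label{eq:minor}
a_jb'_i-a_ib'_j\equiv t^{N-1}c\,(xy)^{-lm_\nu}.
\end{equation}

Now set
\[
\alpha=\sum_{s=0}^{N-1}h^{N-1-s}(h-a_j)^s,\qquad
\beta=\sum_{s=0}^{N-1}h^{N-1-s}(h-b'_j)^s .
\]
Then $\alpha\in B_1$ and $\beta\in x^{-re_\nu(N-1)}B_2$. Since $h-a_j$ and
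$h-b'_j$ are divisible by $t$, we have $a_j\alpha\equiv b'_j\beta\equiv h^N$,
and both $\alpha$ and $\beta$ agree with $h^{N-1}$ modulo $t$. Multiplying
\eqref{eq:minor} by $\alpha\beta$ we obtain
\begin{equation}\label{eq:poles}
h^N\beta b'_i-h^N\alpha a_i\equiv t^{N-1}c\,h^{2N-2}(xy)^{-lm_\nu}.
\end{equation}

This is an identity of Laurent polynomials over $V/t^NV$. In the first term on
the left all exponents of $x$ are $\ge-re_\nu N$. In the second all exponents
of $y$ are $\ge0$. The right side is non-zero. Let $d\ge0$ be an upper bound
for the exponents occurring in $\bar c$ and $\bar h$; it does not depend on
$\nu$. In each monomial on the right, both exponents are at most $2Nd-m_\nu$.
Hence $m_\nu\le(re_\nu+2d)N$, and therefore
\[
\nu\,(e_\nu+1)\le(r+1)(re_\nu+2d).
\]
This is false for large $\nu$.
\end{proof}

\subsection{The counterexample}
Let $\iota\colon\Z\to\X_1$ be the inclusion, and let $\X$ be the relative
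formal spectrum of the $t$-adic completion of
$\Sym_{\co_{\X_1}}(\iota_*\eV)$.

\begin{thm}\label{thm:main}
The formal scheme $\X$ is reduced, and it is flat, separated and of finite
type over $V$. It has a c-dualizing complex. It is not a closed formal
subscheme of any Cohen-Macaulay noetherian formal scheme, and in particular
not of any Gorenstein one.
\end{thm}

\begin{rems}
1) In terms of rings, $\X$ is glued from the formal spectra of
\[
\frac{B_1\langle z,u,v\rangle}{(zu,\,zv)},\qquad
\frac{B_2\langle z,u,v\rangle}{(zu,\,zv)},\qquad
V\langle x,y,z^{\pm1}\rangle ,
\]
the first two by letting $g$ act on the linear forms in $u$ and $v$. The union
of the first two charts is visibly a closed formal subscheme of a smooth one.
So it is the addition of the third chart, which is smooth, that rules out an
embedding.

2) Each scheme $\X\otimes_VV/t^nV$ is quasi-affine, and so embeds in a smooth
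$V$-scheme. No obstruction appears at finite order.

3) Suppose $\eV$ is replaced by an extension
$0\to\eL\to\eV\to\eL'\to0$ of invertible sheaves. Adjoin a variable $s$ and
impose $s\eL=0$. The resulting formal scheme has local equations
$zu=zv=sv=0$, is Cohen-Macaulay, and contains $\X$ as the locus $s=0$. This
works whether or not $\eV$ extends to $\X_1$, which explains why
Theorem~\ref{thm:obstruction} needs a non-solvable group.
\end{rems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first sentence is clear from the charts, since $\X$ is affine over $\X_1$.

Every formal scheme of finite type over $V$ has a c-dualizing complex. Indeed,
let $f$ be the structure map and $\eR$ a residual complex on $\Spf V$. Then
$f^\sharp\eR$ is a bounded residual complex, hence t-dualizing
\cite[9.1.4 and 9.2.2]{lns}. It gives rise to a c-dualizing complex provided
it lies in the category $\mathbf D_{\mathrm c}^*$ \cite[2.5.3]{ajl}, and this
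is a local condition \cite[\S\,6.1]{ns}. An affine open subset embeds in a
regular formal scheme, and so has some t-dualizing complex in
$\mathbf D_{\mathrm c}^*$. As t-dualizing complexes are locally unique up to
translation \cite[Thm.\,5.6]{y}, the condition holds.

Finally, $\X$ contains $\X_1$ as the locus $u=v=0$. The locus $z=0$ is a
vector bundle $\X_2$ over $\Z$. The two meet scheme-theoretically in the zero
section $\Z$, whose conormal bundle in $\X_2$ is $\eV$. By
Propositions~\ref{prop:filtrable} and~\ref{prop:bundle},
Theorem~\ref{thm:obstruction} applies to any noetherian formal scheme having
$\X$ as a closed formal subscheme.
\end{proof}

\begin{cor}\label{cor:integral}
There is an integral formal scheme $\X^+$ with all the properties listed in
Theorem~\textup{\ref{thm:main}}.
\end{cor}

\begin{proof}
It suffices to embed $\X$ as a closed formal subscheme of an integral one
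which is flat, separated and of finite type over $V$. The product
$\X_1\times_V\X_2\times_V\Spf V\langle s\rangle$ is smooth, and its closed
fibre is integral and quasi-affine. Choose $V$-points $p_1$ of $\X_1$ and
$p_2$ of $\X_2$. The product contains the disjoint closed formal subschemes
$\X_1\times p_2\times0$ and $p_1\times\X_2\times1$, and each of these contains
a copy of $\Z$. Let $\X^+$ be obtained by identifying the two copies.

Modulo $t^n$ this gluing exists as a separated scheme of finite type, since
finite subsets of quasi-affine schemes lie in affine open sets
\cite[Thm.\,5.4]{fe}. Over an affine open subset of the glued closed fibre,
let $P$ and $Q$ be the coordinate rings of the product and of $\Z$. The ring
of $\X^+$ is $P^+=P\times_{Q\times Q}Q$. It is a $t$-adically complete domain.
Its formation commutes with reduction modulo $t^n$, because $P/P^+\cong Q$ is
flat over $V$. So these rings define a flat, integral formal scheme of finite
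type. The ring $P$ maps onto the product of the coordinate rings of $\X_1$ and
$\X_2$. Hence $P^+$ maps onto their fibre product over $Q$, which is the
coordinate ring of $\X$.
\end{proof}

\section{Analytic spaces}

\subsection{Rigid spaces}

\begin{thm}\label{thm:rigid}
The generic fibre of $\X$ is a reduced, separated, quasi-compact rigid space
which is not a closed subspace of any Cohen-Macaulay rigid space.
\end{thm}

\begin{proof}
For a flat formal scheme of finite type over $V$, every coherent sheaf on the
generic fibre has a coherent formal model, and every map between such sheaves
extends to given models after multiplication by a power of $t$
\cite[\S\,5]{bl}. On $\X_1$ and $\Z$, passage to the generic fibre preserves
ranks. So Propositions~\ref{prop:filtrable} and~\ref{prop:bundle} show that
the generic fibre of $\X_1$ is filtrable and that the generic fibre of $\eV$
is strongly irreducible. Now apply Theorem~\ref{thm:obstruction}.
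\end{proof}

\subsection{Compact K\"ahler spaces}

\begin{thm}\label{thm:kahler}
There is a reduced compact K\"ahler space, the union of two manifolds, which
is not a closed subspace of any complex space satisfying $S_2$. In particular
it embeds in no normal, and no Cohen-Macaulay, complex space.
\end{thm}

We use the following two results.
\begin{enumerate}
\item[(BS)] On a compact K\"ahler manifold, a stable reflexive sheaf whose
rational Chern classes $c_1$ and $c_2$ vanish is a flat unitary bundle
(\cite{bs}; see \cite[Appendix]{vo}).
\item[(EF)] A two-dimensional complex torus with trivial N\'eron-Severi group
carries a vector bundle of rank two with no coherent subsheaf of rank one
\cite{ef}.
\end{enumerate}
On a torus, a flat unitary bundle is a direct sum of line bundles. So a sheaf
on a torus which satisfies the hypotheses of (BS) has rank one.

\begin{lem}\label{lem:torus}
There is a filtrable complex torus $T$ of dimension five with a
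two-dimensional subtorus $W$ whose N\'eron-Severi group is trivial.
\end{lem}

\begin{proof}
Write $\mathbb R^{10}=E'\oplus E''$, with $E'=\mathbb R^4$ and
$E''=\mathbb R^6$. Let $P$ be the identity component of the stabilizer of $E'$
in $\mathrm{GL}_{10}(\mathbb R)$, and let $J_0$ be a complex structure
preserving $E'$ and $E''$. Each $J$ in the conjugacy class of $J_0$ under $P$
makes $T=\mathbb R^{10}/\mathbb Z^{10}$ a complex torus, with subtorus
$W=E'/\mathbb Z^4$.

Let $\alpha$ be a non-zero rational alternating form of degree $2$ or $4$ on
$\mathbb R^{10}$. It is a Hodge class exactly when $J$, acting as a
derivation, kills it. This is a real analytic condition on $J$. If it held for
all $J$, then $\alpha$ would be killed by the ideal of the Lie algebra of $P$
generated by $J_0$. This ideal contains $\mathfrak{sl}(E')$,
$\mathfrak{sl}(E'')$ and $\Hom(E'',E')$. The first two force $\alpha$ to be
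the pull-back of a volume form under the projection to $E'$, and that form is
not killed by the third. In the same way, no non-zero form of degree $2$ on
$E'$ is a Hodge class for all $J$. By Baire's theorem we may choose $J$ so
that $T$ has no non-zero Hodge classes of degree $2$ or $4$, and $W$ has none
of degree $2$.

The rest is Voisin's argument. In a non-zero reflexive sheaf on $T$, take a
non-zero coherent subsheaf $\eG$ of least rank. Then $\eG^{\vee\vee}$ is
stable. Its classes $c_1$ and $c_2$ are Hodge classes, and so vanish. By (BS),
$\eG$ has rank one.
\end{proof}

\begin{lem}\label{lem:ef}
A bundle $\eV_0$ on $W$ as in \textup{(EF)} is strongly irreducible.
\end{lem}

\begin{proof}
Since $W$ is K\"ahler with trivial N\'eron-Severi group, it contains no
curves. The same holds for any torus isogenous to $W$. A subsheaf of rank one
in $\Sym^r\eV_0$ defines a divisor in $\PP(\eV_0)$. Let $D$ be an irreducible
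component of it which dominates $W$. Let $\pi\colon W'\to W$ be the finite
part of the Stein factorization of the normalization of $D$ over $W$. As $W$
has no curves, $\pi$ is unramified by purity. So it is an isogeny of tori, and
in particular Galois. The inverse image of $D$ in $\PP(\pi^*\eV_0)$ then
consists of $\deg\pi$ distinct meromorphic sections.

If $\deg\pi=1$, then $\eV_0$ has a subsheaf of rank one, which is excluded.
Otherwise $\pi^*\eV_0$ has two distinct saturated subsheaves $\eL_1$, $\eL_2$
of rank one. They are invertible, and $\eL_1\oplus\eL_2\to\pi^*\eV_0$ is an
isomorphism, because its determinant cannot vanish along a curve. Hence
$c_1(\eV_0)$ and $c_2(\eV_0)$ vanish rationally. But $\eV_0$ is stable of rank
two, and this contradicts (BS).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Let $\sigma\colon X_1\to T$ be the blow-up along $W$, with exceptional divisor
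$\iota\colon Z=W\times\PP^2\to X_1$. The manifold $X_1$ is filtrable. Indeed,
if $\eF$ has positive rank and $\eL\subset\sigma_*\eF$ has rank one, then the
image of $\sigma^*\eL\to\eF$ has rank one.

Let $\eV$ be the pull-back of $\eV_0$ to $Z$. A subsheaf of rank one in
$\Sym^r\eV$ would give one in $\Sym^r\eV_0$ on restriction to $W\times\{q\}$,
for a general point $q$. So $\eV$ is strongly irreducible by
Lemma~\ref{lem:ef}.

Let $X=\PP(\iota_*\eV\oplus\co_{X_1})$. It is projective over the compact
K\"ahler manifold $X_1$, and so is a compact K\"ahler space. Locally over
$X_1$ it is given in $X_1\times\PP^2$ by $zu=zv=0$, where $z$ is an equation
of $Z$. Thus it is the reduced union of $X_1$ and $X_2=\PP(\eV\oplus\co_Z)$.
These meet scheme-theoretically in $Z$, whose conormal bundle in $X_2$ is
$\eV$. The local rings of a complex space are excellent, so
Theorem~\ref{thm:obstruction} completes the proof.
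\end{proof}

\end{document}
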